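# A short proof of Handelman's theorem on equal row and column sum realizations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Handelman showed that large classes of dimension groups are limits of matrices with equal column sums, equal row sums, or both, with control on the size of the matrices. We prove his results by working with finitely many positive elements at a time. The main tools are division with remainder and a weighted average. The proof also shows that realizations with both properties exist without his rank condition. That condition governs bounded realizations only, and an explicit example shows that it is not necessary in general.

## 1. Statement and background

### Definitions

Write $e_j$ for the standard basis vectors of $\mathbb Z^s$ and $\mathbf 1$ for their sum. A *realization* of an ordered abelian group $G$ consists of nonnegative integer matrices $A_n:\mathbb Z^{s_n}\to\mathbb Z^{s_{n+1}}$ and maps $\varphi_n:\mathbb Z^{s_n}\to G$, with $\varphi_{n+1}A_n=\varphi_n$, that induce an order isomorphism $\varinjlim \mathbb Z^{s_n}\cong G$. It has *size* $s$ if all $s_n=s$, and is *bounded* if $\sup s_n<\infty$.

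A (countable) *dimension group* is an ordered group that has a realization. We assume $G\ne0$, so we may also assume that no $A_n$ is zero. The group is *simple* if every nonzero positive element is an order unit.

A *trace* is a nonzero positive homomorphism $\tau:G\to\mathbb R$, considered up to a positive scalar. It is *faithful* if $G^+\cap\ker\tau=\{0\}$. It is *good* if $\tau([0,b])=\tau(G)\cap[0,\tau(b)]$ for all $b\in G^+$.

We consider three kinds of realization.

- **ECS:** each $A_n$ has equal column sums, say $c_n$. The functionals $\mathbf 1^T/(c_1\cdots c_{n-1})$ then define a trace, which the realization *represents*. Thus a realization is ECS and represents $\tau$ exactly when $\tau\varphi_n=t_n\mathbf 1^T$ for some numbers $t_n>0$.
- **ERS with respect to a subgroup $H$:** each $A_n$ has equal row sums, and $H=\bigcup_n\mathbb Z\varphi_n(\mathbf 1)$.
- **ECRS with respect to $H$:** both conditions hold.

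### The theorem

**Theorem.** *Let $G$ be a dimension group of rank $r\le\infty$, let $\tau$ be a trace, and put $U=\tau(G)$.*

**(i)** *If $G$ is simple with unique trace, $U\subseteq\mathbb Q$ and $r<\infty$, then $G$ has an ECS realization of size $r+1$.*

**(ii)** *If $U\subseteq\mathbb Q$, then $G$ has an ECS realization representing $\tau$ if and only if $\tau$ is faithful and good.*

**(iii)** *Let $G$ be simple with unique trace. Let $H$ be a noncyclic rank one subgroup with $\tau(H)\ne0$ and $G/H$ torsion-free. Then $G$ has an ERS realization with respect to $H$. If $r<\infty$, it has one of size $r+1$.*

**(iv)** *In the setting of (iii), suppose $U\subseteq\mathbb Q$, and put $V=\tau(H)$ and $\lambda=[U:V]$. Then $G$ always has an ECRS realization with respect to $H$. A bounded one can exist only if $r$ and $\lambda$ are finite. When they are finite:*

- **(a)** *If $U$ is not $p$-divisible for any prime $p$, a bounded one exists if and only if $\lambda\ge r$. In that case there is one of size $\lambda$ and none of any other size.*
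- **(b)** *If $U$ is $p$-divisible, there is one of size $\lambda p^j$ for every $j\geq 0$ with $\lambda p^j>r$.*

This is the main theorem of Handelman [H], with part (iv) strengthened and corrected in two places. Statements and numbering quoted from [H] refer to the arXiv version of January 2013.

1. When $U$ is not $p$-divisible for any $p$, [H] asserts that $\lambda\ge r$ is necessary even for unbounded ECRS realizations. This is false, as the example in Section 7 shows. We prove necessity for bounded realizations, and existence without any condition when unbounded ones are allowed.
2. The boundedness clause of (iv)(b) in the introduction of [H] omits the hypothesis $r<\infty$, which every bounded realization requires.

All the other assertions of Handelman's theorem are contained in the statement above.

### Earlier work

The proof in [H] starts from infinite sequences of integer matrices and modifies them. Part (i) is proved in three stages, using a compactness argument and a Euclidean algorithm (§§2–4). Part (iii) uses transposes, norm estimates, limits of infinite matrix products and a diagonal argument (§§8–9). Part (iv) uses further matrix constructions, together with theorems of Boyle–Handelman and Marcus on shift equivalence (§11).

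Høynes [Hø, Theorem 2.3] later characterized the simple dimension groups with ERS realizations without assuming a unique trace. That statement gives no bound on the size and no condition on column sums. An example of Elliott [El] shows that the size $r+1$ cannot in general be lowered to $r$. Maloney [M] studies when size $r$ is possible for split extensions, without conditions on sums. I know of no proof of (i), of the size bound in (iii), or of the results on ECRS realizations other than Handelman's.

### What is new

Each existence statement is reduced to writing down finitely many elements of $G$. Part (i) then takes one formula. Parts (iii) and (iv), in finite and infinite rank, come from a single construction. None of the machinery listed above is needed. The unconditional existence statement in (iv) and the counterexample also appear to be new.

Lemma 1 is a variant of Shen's local criterion [S] and of [H, Lemma 1.1]. The splitting of generators in the proof of (ii), and the elements $u+y_i$ in the proof of (i), come from [H].

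We use one standard result on dimension groups [EHS; Ef, Chapter 4]: if $G$ is simple with unique trace $\tau$, then
$$G^+=\{0\}\cup\{x:\tau(x)>0\}.\tag{1}$$

We also use two elementary facts about a nonzero subgroup $W\subseteq\mathbb Q$. Both follow because its finitely generated subgroups are cyclic.

**(Q1)** If $W$ is noncyclic and contains $1$, and $E\subseteq W$ is finitely generated, then $E\subseteq\frac1N\mathbb Z\subseteq W$ for arbitrarily large integers $N$.

**(Q2)** We have $[W:sW]\le s$, with equality if $W$ is not $p$-divisible for any $p$. Indeed, $W/pW$ has order $1$ or $p$, and the index is multiplicative in $s$. Consequently a subgroup of finite index $\lambda$, since it contains $\lambda W$, equals $\lambda W$.

## 2. Reduction to finite sets

Let $S\subseteq G^+\setminus\{0\}$ be finite and nonempty, and let $F=\langle S\rangle$. As $G$ is torsion-free, $F$ is free. A *chart of size $s$* for $S$ is a pair of homomorphisms
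$$F\xrightarrow{\ \sigma\ }\mathbb Z^s\xrightarrow{\ \varphi\ }G$$
such that

- $\varphi\sigma$ is the inclusion of $F$;
- $\sigma(x)\ge0$ for all $x\in S$;
- the *generators* $g_j=\varphi(e_j)$ lie in $G^+\setminus\{0\}$.

It is a *column chart* if $\tau(g_1)=\dots=\tau(g_s)>0$. For $H$ as in (iii), it is a *row chart* if $\varphi(\mathbf 1)\in H$ and $\sigma(F\cap H)\subseteq\mathbb Z\mathbf 1$.

A chart for $S$ restricts to a chart of the same kind for any nonempty subset, so we may always enlarge $S$. Since $G=G^+-G^+$, we can make $F$ contain any given finite subset of $G$. Rescaling $\tau$ does not affect these definitions.

**Lemma 1.** *If every $S$ has a column chart, then $G$ has an ECS realization representing $\tau$. Likewise, row charts give an ERS realization with respect to $H$, and charts that are both give an ECRS realization. If the charts all have size $s$, so does the realization.*

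*Proof.* Enumerate $G^+\setminus\{0\}$ as $x_1,x_2,\dots$ and put $S_1=\{x_1\}$. Given $S_n$, choose a chart $(\sigma_n,\varphi_n)$ for it. Let $S_{n+1}$ consist of $x_{n+1}$ and the generators of this chart. Put
$$A_n=\sigma_{n+1}\varphi_n .$$
Then $A_n$ is nonnegative and $\varphi_{n+1}A_n=\varphi_n$. The induced map from the limit to $G$ is injective because $\ker\varphi_n\subseteq\ker A_n$. It carries the positive cone onto $G^+$ because $x_n=\varphi_n(\sigma_nx_n)$. Hence it is an order isomorphism.

For column charts, $\tau\varphi_n=t_n\mathbf 1^T$ with $t_n>0$, as required.

For row charts, $\varphi_n(\mathbf 1)\in\langle S_{n+1}\rangle\cap H$, so $A_n\mathbf 1\in\mathbb Z\mathbf 1$. Moreover $x_n\in\mathbb Z\varphi_n(\mathbf 1)$ whenever $x_n\in H$. By (1), every nonzero element of $H$ is positive or negative, so $H=\bigcup_n\mathbb Z\varphi_n(\mathbf 1)$. ∎

## 3. Proof of (i)

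Suppose first that $U$ is noncyclic. Enlarge $S$ so that $F$ has rank $r=k+1$. Since $\tau(F)$ is cyclic, $F$ has a basis $x_0,y_1,\dots,y_k$ with $\tau(x_0)>0$ and $\tau(y_i)=0$. Scale $\tau$ so that $\tau(x_0)=1$.

By (Q1), for arbitrarily large $N$ there is $u\in G$ with $\tau(u)=1/N$. Write $N-1=a_0+\dots+a_k$ with integers $a_i\ge\lfloor (N-1)/(k+1)\rfloor$, and put
$$g_0=u,\qquad g_i=u+y_i\quad(1\le i\le k),\qquad g_{k+1}=x_0-\sum_{i=0}^k a_ig_i .$$
All $k+2$ elements have trace $1/N$, so they are positive by (1). Number the coordinates $0,\dots,k+1$ and define
$$\varphi(e_j)=g_j,\qquad \sigma(x_0)=(a_0,\dots,a_k,1),\qquad \sigma(y_i)=e_i-e_0 .$$
Then $\varphi\sigma$ is the inclusion. If $x=mx_0+\sum c_iy_i\in S$, then $m=\tau(x)\ge1$ and
$$\sigma(x)=\Big(ma_0-\sum c_i,\ ma_1+c_1,\ \dots,\ ma_k+c_k,\ m\Big).$$
For large $N$, every coordinate is positive for every $x\in S$. This gives a column chart of size $r+1$, and Lemma 1 applies.

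The cyclic case is degenerate. Suppose $U=\mathbb Z$, $\tau(x)=1$ and $\tau(y)=0$. By Riesz interpolation there is $z$ with $0,y\le z\le x,x+y$. By (1), either $z=0=y$ or $z=x=x+y$. So $y=0$ and $G\cong\mathbb Z$, which is realized by the constant matrix $\left(\begin{smallmatrix}1&1\\0&0\end{smallmatrix}\right)$. ∎

## 4. Proof of (ii)

Suppose a realization satisfies $\tau\varphi_n=t_n\mathbf 1^T$. Let $b\in G^+$ and $\alpha\in U\cap[0,\tau(b)]$. For large $n$ we have $b=\varphi_n(v)$ with $v\ge0$, and $\alpha=mt_n$ for an integer $m$ with $0\le m\le\mathbf 1^Tv$. Choose an integer vector $w$ with $0\le w\le v$ and coordinate sum $m$. Then $\varphi_n(w)\in[0,b]$ has trace $\alpha$, so $\tau$ is good. If $\tau(b)=0$ then $v=0$, so $\tau$ is faithful.

Conversely, let $\tau$ be faithful and good. Any realization of $G$ supplies a chart for $S$: lift a basis of $F$ to some level, move to a later level where the lifts of the elements of $S$ are nonnegative, and delete the coordinates whose generators are zero in $G$.

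The traces of the generators $g_j$ are positive rationals, and they generate a group $t\mathbb Z\subseteq U$ with $t>0$. Write $\tau(g_j)=m_jt$. By goodness, a positive element of trace $mt$, with $m\geq 2$, is a sum of positive elements of traces $t$ and $(m-1)t$. So each $g_j$ is a sum of $m_j$ positive elements of trace $t$.

Take these summands as new generators, and repeat the $j$th coordinate of $\sigma$ exactly $m_j$ times. The result is a column chart, and Lemma 1 applies. ∎

## 5. Row charts and the proof of (iii)

In this section and the next, $G$ and $H$ are as in (iii). Note that $\tau$ is injective on $H$.

Enlarge $S$ so that $F\cap H\ne0$. Then $F\cap H=\mathbb Zh_0$ with $\tau(h_0)>0$. The finitely generated group $F/\mathbb Zh_0$ embeds in $G/H$, so it is free. Hence $F$ has a basis
$$h_0,\ y_1,\dots,y_k,\qquad k+1\le r .$$
Scale $\tau$ so that $\tau(h_0)=1$. Then $V=\tau(H)$ is a noncyclic subgroup of $\mathbb Q$ containing $1$. If $h\in H$ has trace $1/N$, then $Nh=h_0$.

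The next lemma shows that positivity of $\sigma$ is automatic once the $y_i$ have bounded coordinates modulo $\mathbb Zh$.

**Lemma 2 (averaging).** *Fix $s$ and $C$. Suppose that for arbitrarily large $N$ there are $g_1,\dots,g_s\in G$ of positive trace such that $h=\sum_j g_j$ lies in $H$, $\tau(h)=1/N$, and*
$$y_i=\sum_j a_{ij}g_j+q_ih\qquad(1\le i\le k)$$
*for integers $q_i$ and $a_{ij}$ with $|a_{ij}|\le C$. Then, for all sufficiently large such $N$, the $g_j$ are the generators of a row chart for $S$.*

*Proof.* Put
$$\varphi(e_j)=g_j,\qquad\sigma(h_0)=N\mathbf 1,\qquad\sigma(y_i)=\sum_ja_{ij}e_j+q_i\mathbf 1 .$$
Only the condition $\sigma(x)\ge0$ for $x\in S$ needs proof. Write $x=mh_0+\sum c_iy_i$. Any two coordinates of $\sigma(x)$ differ by at most $2C\sum|c_i|$. The weights $N\tau(g_j)$ are positive and sum to $1$, and the weighted average of the coordinates is
$$\sum_jN\tau(g_j)\,\sigma(x)_j=N\tau(x).$$
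So every coordinate is at least $N\tau(x)-2C\sum|c_i|$. This is positive for all $x\in S$ once $N$ is large. ∎

**Lemma 3 (division).** *Let $h,u,z_1,\dots,z_m\in G$, and suppose $\tau(h)=M\tau(u)>0$, where $M\ge s\ge m+2$ are integers. Then there are $g_1,\dots,g_s\in G$ of positive trace, with sum $h$, such that $g_{m+1}=u$ and*
$$z_i=g_i+\rho_ig_{m+1}+q_ih\qquad(1\le i\le m)$$
*for integers $q_i$ and $0\le\rho_i<M$. If $M=s$ and every $\tau(z_i)$ lies in $\mathbb Z\tau(u)$, then all the $g_j$ have trace $\tau(u)$.*

*Proof.* Divide with remainder:
$$\lceil\tau(z_i)/\tau(u)\rceil-1=q_iM+\rho_i,\qquad 0\le\rho_i<M .$$
Put
$$g_i=z_i-\rho_iu-q_ih\quad(i\le m),\qquad g_{m+1}=\dots=g_{s-1}=u,\qquad g_s=h-\sum_{j<s}g_j .$$
Then $0<\tau(g_j)\le\tau(u)$ for $j<s$, and therefore $\tau(g_s)\ge(M-s+1)\tau(u)>0$. Under the additional hypotheses, $\tau(g_j)=\tau(u)$ for $j<s$, and hence also for $j=s$. ∎

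*Proof of (iii).* Let $s\ge k+2$. By (Q1), fix $M\ge s$ with $1/M\in V$. The group $MV\subseteq V$ is noncyclic and contains $1$, so it contains $1/N$ for arbitrarily large $N$. For each such $N$, take $h,u\in H$ with traces $1/N$ and $1/(MN)$, and apply Lemma 3 to $y_1,\dots,y_k$.

The hypotheses of Lemma 2 hold with $C=M$, so $S$ has a row chart of size $s$. If $r<\infty$, we can take $s=r+1$ for every $S$. Lemma 1 finishes the proof. ∎

## 6. Proof of (iv)

Keep the notation of Section 5, and assume $U\subseteq\mathbb Q$. Call a chart *balanced* if it is both a row chart and a column chart.

### The construction

Suppose a positive integer $s$ satisfies
$$1\in sU\qquad\text{and}\qquad s\tau(F)\subseteq V.\tag{2}$$
The group $V\cap sU$ contains $sV$, so it is noncyclic. It also contains $1$ and $s\tau(F)$. By (Q1), there are arbitrarily large $N$ with $s\tau(F)\subseteq\frac1N\mathbb Z\subseteq V\cap sU$. For each such $N$, put $t=1/(sN)$. Then
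$$\tau(F)\subseteq t\mathbb Z\subseteq U,\qquad\text{and some }h\in H\text{ has }\tau(h)=1/N=st.\tag{3}$$

If $s\ge k+2$, choose any $u\in G$ of trace $t$ and apply Lemma 3 to $y_1,\dots,y_k$ with $M=s$. All the $g_j$ have trace $t$, so Lemma 2, with $C=s$, gives a balanced chart of size $s$. This has two consequences.

**An ECRS realization always exists.** Given $S$, use (Q1) to choose $s\ge k+2$ with $\tau(F)\subseteq\frac1s\mathbb Z\subseteq U$. Then (2) holds, because $\mathbb Z\subseteq V$. Apply Lemma 1.

**If $V=sU$ and $s>r$, there is one of size $s$.** In this case (2) and $s\ge k+2$ hold for every $S$.

When $\lambda<\infty$, we have $V=\lambda U$ by (Q2). If $U$ is $p$-divisible, then $V=\lambda p^jU$ for all $j\geq 0$, which proves (b). We also obtain size $\lambda$ whenever $\lambda>r$.

### The case $\lambda=r<\infty$

Put $s=\lambda=r$. Then $V=sU$, so (2) holds for every $S$. We save one generator by choosing $u$ so that it can replace $y_1$.

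Enlarge $S$ so that $k=s-1$ and $\tau(F)+V=U$. If $s=1$, the single generator $h_0$ gives a balanced chart, so assume $s\ge2$. The image of $\langle y_1,\dots,y_k\rangle$ under $\tau$ is cyclic, so we may choose the basis with $\tau(y_i)=0$ for $i<k$. Then $\tau(y_k)$ generates $U/V$, a group of order $s$.

Take $N,t,h$ as in (3), and write $\tau(y_k)=ct$. Since $st\in V$, the order of $ct$ modulo $V$ divides $s/\gcd(c,s)$. Hence $\gcd(c,s)=1$. Choose integers $b,q$ with $0<b<s$ and $bc=1+qs$, and put
$$u=\begin{cases}y_1+by_k-qh&\text{if }k\ge2,\\ y_1-qh&\text{if }k=1\quad(\text{here }s=2\text{ and }b=1).\end{cases}$$
In both cases $\tau(u)=(bc-qs)t=t$.

Apply Lemma 3, with $M=s$, to the $s-2$ elements $y_2,\dots,y_k$. It gives $g_1,\dots,g_s$, all of trace $t$, with sum $h$. Modulo $\mathbb Zh$, each of $u,y_2,\dots,y_k$ is an integer combination of the $g_j$ with coefficients in $[0,s)$. By the definition of $u$, the element $y_1$ is then congruent to a combination with coefficients of absolute value at most $s^2$. Lemma 2, with $C=s^2$, gives a balanced chart of size $s$, and Lemma 1 applies.

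### Necessity

In a bounded ECRS realization, some size $s$ occurs at infinitely many levels $n$. Since the trace is unique, $\tau\varphi_n=t_n\mathbf 1^T$. Taking increasing unions over these levels gives
$$G=\bigcup\varphi_n(\mathbb Z^s),\qquad U=\bigcup t_n\mathbb Z,\qquad V=\bigcup st_n\mathbb Z=sU .$$
Hence $r\le s$, and $\lambda\le s$ by (Q2). If $U$ is not $p$-divisible for any $p$, then (Q2) gives $s=\lambda$, and so $\lambda\ge r$. This completes the proof of the theorem. ∎

**Remark.** In the charts built for (iii), (iv) and the noncyclic case of (i), every coordinate of $\sigma(x)$ is positive for $x\in S$. So all entries of the resulting matrices $A_n$ are strictly positive.

## 7. Why (iv)(a) needs boundedness

Let $s_n$ be the $n$th odd prime, and put $t_n=1/(s_1\cdots s_n)$ and $U=\bigcup t_n\mathbb Z$. This group is not $p$-divisible for any $p$. Let $G=U\oplus\mathbb Z$, let $\tau$ be the first projection, order $G$ by (1), and put $H=U\oplus0$.

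Every nonzero positive element is an order unit. Any trace is nonnegative on $(1,b)$ for all $b\in\mathbb Z$, so it vanishes on $(0,1)$ and is a multiple of $\tau$. Here $\lambda=1<2=r$, so [H, Theorem 11.9] asserts that there is no ECRS realization.

Let $J_n$ be the $s_{n+1}\times s_n$ matrix of ones, and define
$$A_n=J_n+(e_1-e_2)(e_1-e_3)^T,\qquad \varphi_n(v)=\big(t_n\mathbf 1^Tv,\ v_1-v_3\big).$$
The matrix $A_n$ is nonnegative, with row sums $s_n$ and column sums $s_{n+1}$, and the map $\varphi_n$ is positive. From
$$A_nv=(\mathbf 1^Tv)\,\mathbf 1+(v_1-v_3)(e_1-e_2)$$
we get $\varphi_{n+1}A_n=\varphi_n$ and $\ker\varphi_n\subseteq\ker A_n$. If $(a,b)\in G$ with $a>0$, then for large $n$ the vector $(a/t_n)\mathbf 1+b(e_1-e_2)$ is integral and nonnegative, and $\varphi_{n+1}$ sends it to $(a,b)$.

As in Lemma 1, these maps form a realization of $G$. Finally, $\varphi_{n+1}(\mathbf 1)=(t_n,0)$, so it is an ECRS realization with respect to $H$.

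The step that fails in [H] is the claim, just before Theorem 11.9, that $\lambda\ge s_n$ for all $n$. The group $U/V$ is the direct limit of the cyclic groups $t_n\mathbb Z/s_nt_n\mathbb Z$, but the connecting maps need not be injective.

## References

- **[Ef]** E. G. Effros, *Dimensions and C\*-algebras*, CBMS Regional Conference Series in Mathematics 46, Amer. Math. Soc., 1981.
- **[EHS]** E. G. Effros, D. Handelman and C.-L. Shen, *Dimension groups and their affine representations*, Amer. J. Math. 102 (1980), 385–407.
- **[El]** G. A. Elliott, *On totally ordered groups, and $K_0$*, in Ring Theory (Waterloo, 1978), Lecture Notes in Math. 734, Springer, 1979.
- **[H]** D. Handelman, *Equal column sum and equal row sum dimension group realizations*, arXiv:1301.2799. Journal version: *Realizing dimension groups, good measures, and Toeplitz factors*, Illinois J. Math. 57 (2013), 1057–1109.
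- **[Hø]** S.-M. Høynes, *Toeplitz flows and their ordered K-theory*, arXiv:1404.4771.
- **[M]** G. R. Maloney, *The ultrasimplicial property for simple dimension groups with unique state, the image of which has rank one*, arXiv:1406.4353.
- **[S]** C.-L. Shen, *On the classification of the ordered groups associated with the approximately finite dimensional C\*-algebras*, Duke Math. J. 46 (1979), 613–633.
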